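\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral PMT with spherical infinity]{Spectral positive mass theorem with
spherical infinity and positive energy for conformal infinity $\Sp^p\times\T^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
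We prove a sharp spectral positive mass theorem, with rigidity, for
asymptotically hyperbolic manifolds with spherical infinity in every dimension
$n\ge3$. The extremal space is a rotationally symmetric quasi-Einstein manifold.
The same method gives a positive energy theorem of Horowitz--Myers type for
conformal infinity $\Sp^p\times\T^q$. For $\Sp^2\times\Sp^1$ this proves the
conjecture of Copsey and Horowitz for time-symmetric data in which the circle is
non-trivial in rational homology. We also find the optimal spectral mean
curvature of fill-ins of a round sphere. For Perelman's scalar curvature the
optimal fill-ins are the balls of the Bryant soliton.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically hyperbolic manifold has a conformal infinity, and a positive
mass theorem identifies the metric of least mass among those with a given
conformal infinity and a given lower bound on the scalar curvature. For the
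round sphere the answer is hyperbolic space, see \cite{Wang,ChH,ACG,HKLZ}. For a
flat torus, the hyperbolic cusp is the answer under a topological assumption
\cite{CGNP}. When one circle of the torus is filled in, Horowitz and Myers
\cite{HoM} conjectured that the answer is the AdS soliton on
$\mathbb R^2\times\T^q$. Brendle and Hung \cite{BH1,BH2} proved this in
dimensions at most seven.

The next conformal infinity is $\Sp^p\times\T^q$ with $p\ge2$. Copsey and
Horowitz \cite{CoH} numerically constructed static solutions with infinity
$\Sp^2\times\Sp^1$: one on $\mathbb R^3\times\Sp^1$ for every length of the
circle, and further ones on $\Sp^2\times\mathbb R^2$ when the circle is short.
They conjectured that the lightest of these minimizes the energy. For analogues
of the first solution in higher dimensions see \cite{Bohm,MRS}. These metrics
are not explicit, and we know of no sharp energy bound for such an infinity.

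Slicing along the torus leads to the following curvature quantities.

\begin{definition}
Let $\gamma>0$ and let $u>0$ be a function on $(M,g)$. The spectral scalar
curvature of $(g,u)$, and the spectral mean curvature of a hypersurface with
unit normal $\nu$, are
\[ \cS=-\gamma u^{-1}\Delta u+\tfrac12R_g,\qquad \cH=H+\gamma u^{-1}u_\nu . \]
Here $H$ is the tangential divergence of $\nu$, and $\nu$ points outward on a
boundary.
\end{definition}

All data in this paper are smooth and $M$ is connected. Positive mass theorems
for $\cS$ are known for asymptotically flat manifolds, see \cite{BO,BW,XW}.
Chai, Chen and Pyo \cite{CCP} proved one for asymptotically hyperbolic
3-manifolds with toroidal infinity and $0<\gamma<2$, using spacetime harmonic
functions, and asked about higher dimensions. Their extremal metric is still the
hyperbolic cusp. With spherical infinity the extremal metric depends on $\gamma$.

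For $n\ge3$, $0<\gamma\le2$ and $\Lambda>0$ we construct in Section
\ref{sec model} a complete \emph{model}
\begin{equation}\label{model}
 \big(\mathbb R^n,\ g_0=dr^2+a(r)^2g_{\Sp^{n-1}},\ u_0(r)\big)
 \qquad\text{with }\cS=-\Lambda .
\end{equation}
If $\gamma<2$, we put
\begin{equation}\label{normal}
 q=\frac{\gamma}{2-\gamma},\qquad N=n+q,\qquad \Lambda=\frac{N(N-1)}2
\end{equation}
in all statements about mass. Then $a$ is comparable to $e^r$ for large $r$, and
we scale $u_0$ so that $u_0^{2-\gamma}/a\to1$. For $n=3$ the numbers $N$ and
$-\Lambda$ are the decay rate and the curvature bound of \cite{CCP}, whose
definition of mass we follow.

\begin{definition}\label{def ah}
Let $0<\gamma<2$. We call $(M^n,g,u)$ asymptotically hyperbolic with spherical
infinity if $M$ is complete without boundary, the complement of a compact set is
identified with $(r_0,\infty)\times\Sp^{n-1}$, and there
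\[ g=g_0+a^{2-N}m+Q_g,\qquad u=u_0\,(1+a^{-N}\zeta+Q_u). \]
Here $m$ is a symmetric 2-tensor and $\zeta$ a function on $\Sp^{n-1}$, and with
respect to $g_0$
\[ |Q_g|+|\nabla Q_g|+|\nabla^2Q_g|+|Q_u|+|\nabla Q_u|=o(a^{-N}). \]
The spectral mass is
$E=\frac{4N}{2-\gamma}\int_{\Sp^{n-1}}(\frac12\tr m+\gamma\zeta)$.
\end{definition}

We have two main results. The first holds in every dimension and needs no
topological or spin assumption.

\begin{theorem}\label{pmt}
Let $n\ge3$, $0<\gamma<2$, and let $(M^n,g,u)$ be asymptotically hyperbolic with
spherical infinity. If
\[ -\gamma u^{-1}\Delta u+\tfrac12R_g\ge-\tfrac12N(N-1), \]
then $E\ge0$. If $E=0$, then there is an isometry from $(M,g)$ to
$(\mathbb R^n,g_0)$ which takes $u$ to a constant multiple of $u_0$.
\end{theorem}

The second concerns the ordinary scalar curvature. Let $p\ge2$ and $q\ge1$ be
integers, and take $n=p+1$ and $\gamma=2q/(q+1)$. For any flat torus $\T^q$ the
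metric
\[ \bar g=dr^2+a^2g_{\Sp^p}+b^2g_{\T^q},\qquad b=u_0^{2-\gamma}, \]
on $\mathbb R^{p+1}\times\T^q$ has dimension $N$ and scalar curvature $-N(N-1)$.
For $p=2$ and $q=1$ it is the first solution of Copsey and Horowitz.

\begin{theorem}\label{pet}
Let $p\ge2$, $q\ge1$ and $N=p+q+1\le7$. Let $(M^N,g)$ be complete, orientable
and without boundary, and assume that $M$ is spin if $p\ge3$. Suppose that
\begin{enumerate}[(a)]
\item the complement of a compact set is $(r_0,\infty)\times\Sp^p\times\T^q$, and
there $g=\bar g+a^{2-N}m+Q_g$, where $m$ is a symmetric 2-tensor on
$\Sp^p\times\T^q$ and $|Q_g|+|\nabla Q_g|=o(a^{-N})$ with respect to $\bar g$;
\item $H_1(\T^q;\mathbb Q)\to H_1(M;\mathbb Q)$ is injective;
\item $R_g\ge-N(N-1)$.
\end{enumerate}
Then the energy of $g$ is at least that of $\bar g$, that is,
\[ \int_{\Sp^p\times\T^q}\tr m\ge0 . \]
\end{theorem}

\begin{remark}
Equality holds for $\bar g$. The case $p=1$ corresponds to the Horowitz--Myers
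conjecture. The case $p=2$, $q=1$ is the Copsey--Horowitz conjecture for
time-symmetric data satisfying (b). The numerical solutions on
$\Sp^2\times\mathbb R^2$ indicate that (b) cannot be dropped when the circle is
short. We do not treat the part of the conjecture in which (b) fails, and we do
not characterize equality in Theorem \ref{pet}.
\end{remark}

Both theorems come from an analysis of compact manifolds, in which $\gamma=2$ is
also allowed. Let $h(\rho)$ be the spectral mean curvature of the sphere
$\{a=\rho\}$ in the model.

\begin{theorem}\label{fill}
Let $n\ge3$, $0<\gamma\le2$ and $\Lambda>0$. Let $(M^n,g,u)$ be compact with
non-empty boundary, and suppose that $\cS\ge-\Lambda$ in $M$ and
$\cH\ge h(\rho)$ on $\partial M$, where $\rho$ is a positive function on
$\partial M$.
\begin{enumerate}[(a)]
\item If $\rho$ is constant and $\partial M$ is a round sphere of radius $\rho$,
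then $(M,g)$ is the ball $\{a\le\rho\}$ of the model and $u$ is a constant
multiple of $u_0$.
\item If $M$ is spin, then no component of $\partial M$ admits a smooth map $\pi$
of non-zero degree to the unit sphere $\Sp^{n-1}$ with $\rho|d\pi|<1$
everywhere. Here $|d\pi|$ is the operator norm.
\end{enumerate}
\end{theorem}

For $\gamma=2$ the quantity $2\cS$ is Perelman's weighted scalar curvature and
the model is the Bryant soliton. For the ordinary scalar curvature, results of
type (a) go back to Miao \cite{Miao} and Shi--Tam \cite{ST1,ST2}.

Our approach is to deform $g$ to the metric $g+df^2$ of a graph. This idea is due
to Jang and Schoen--Yau \cite{SY}. It was applied to compact manifolds with
boundary by Liu--Yau \cite{LY}, and to hyperbolic ends by Sakovich \cite{Sak}.
The new point is the equation for $f$. We prescribe the weighted mean curvature
of the graph as a function of its \emph{slope}, and we read this function off
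from the Legendre transform of $h$ as a function of $1/\rho$. The slope then
plays the role of the radial coordinate of the model, and all error terms become
squares.

The plan of the article is as follows. Section \ref{sec model} constructs the
model. Section \ref{sec jang} introduces the equation, solves it and derives an
integral inequality. Theorems \ref{fill}, \ref{pmt} and \ref{pet} are proved in
Sections \ref{sec fill}, \ref{sec pmt} and \ref{sec pet} respectively.

\section{The model}\label{sec model}

Fix $n\ge3$, $0<\gamma\le2$ and $\Lambda>0$. We write $\psi=\gamma\log u$, so that
\[ \cS=\tfrac12R-\Delta\psi-\gamma^{-1}|\nabla\psi|^2,\qquad \cH=H+\psi_\nu . \]
Throughout we use the constants
\[ p=n-1,\quad \alpha=\frac{p-1}{2p},\quad \sigma=\frac1\gamma-\alpha,\quad
 \theta=\frac1{2p\sigma},\quad \beta=\alpha+\sigma\theta^2,\quad \Gamma=1-\beta .\]
They satisfy $0<\theta\le1$, $1-2\alpha=1/p$ and $1-2\beta=(1-\theta)/p$. In
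particular $\alpha<\beta\le\frac12$. Under \eqref{normal} we have
$\theta=q/(N-1)$ and $2\Gamma=N/(N-1)$.

\begin{lemma}\label{lem X}
The equation
\begin{equation}\label{ode X}
 \frac{1-2X}{X(1-X)}\frac{dX}{ds}
 =\frac{\alpha-X}{\alpha s}+\frac{\beta-X}{(1-s)(1-X)}
\end{equation}
has a smooth increasing solution on $[0,1)$ with $X(0)=\alpha$ and $X\to\beta$
as $s\to1$. The function $(1-s)\,dX/ds$ is bounded, and it tends to $0$ as
$s\to1$ if $\gamma<2$.
\end{lemma}

\begin{proof}
Near $(0,\alpha)$ the equation reads $s\,dX/ds=P(s,X)$ with $P$ analytic, and
$P=0$, $P_X<0$, $P_s>0$ at $(0,\alpha)$. The Briot--Bouquet theorem gives an
analytic solution with $X(0)=\alpha$, and its derivative at $0$ is
$P_s/(1-P_X)>0$.

Let $Y(s,X)$ be the right side of \eqref{ode X}. While $Y\ge0$ we have
$X>\alpha$, and $Y\ge0$ keeps $X$ below and away from $\beta$ on compact
subintervals of $(0,1)$. At a first zero of $Y$ we would have $dX/ds=0$ and
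$dY/ds=\partial_sY>0$, which is impossible. So $X$ exists and increases on
$[0,1)$. Its limit is $\beta$, since otherwise $dX/ds\ge c/(1-s)$ near $1$.
Finally, $0<(1-s)\,dX/ds\le X(\beta-X)/(1-2X)\le X/2$.
\end{proof}

For $\xi\in[0,1)$ put $s=\xi^2$ and $\tau=\sqrt{1-\xi^2}$, and define
\[ B(\xi)=\xi\sqrt\Lambda\,\big(\Gamma s+\alpha^{-1}(1-s)X(1-X)\big)^{-1/2}. \]
Thus $B^2=\Lambda/(\Gamma+V)$ with $V=(1-s)X(1-X)/(\alpha s)$. Equation
\eqref{ode X} says that $dV/ds=-X(\Gamma+V)/(\alpha s)$. Writing $B'=dB/d\xi$, we
obtain
\begin{equation}\label{HJ}
 \alpha\xi B'=XB,\qquad
 \Gamma B^2+\tau^2\big(\xi^{-1}BB'-\alpha B'^2\big)=\Lambda .
\end{equation}
We define further functions of $\xi$ by
\begin{gather*}
 a=\frac{p\xi}{\tau B'},\qquad w=\frac{p\tau}{a}=\frac{\tau^2B'}{\xi},\qquad
 k=B+w,\\
 G=\frac{\tau^2}{\xi}(1-2X)B,\qquad
 F=\xi k+G=\frac B\xi\Big(1+\frac{\tau^2X}{p\alpha}\Big).
\end{gather*}
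In this notation \eqref{HJ} becomes
\begin{equation}\label{HJ2}
 \alpha\frac{\xi^2}{\tau^2}w=XB,\qquad
 \Gamma B^2+Bw-\alpha\frac{\xi^2}{\tau^2}w^2=\Lambda .
\end{equation}
The model \eqref{model} is defined by $dr=d\xi/G$, $r(0)=0$ and
$d\psi_0/dr=\theta B$, where $\psi_0=\gamma\log u_0$. We write $\xi_0(r)$ for
$\xi$ as a function of $r$, and put $h_\infty=B(1)=\sqrt{\Lambda/\Gamma}$.

\begin{proposition}\label{prop model}
\begin{enumerate}[(a)]
\item The model is smooth and complete, and $\cS=-\Lambda$. The function $a$
increases from $0$ to $\infty$, and the coordinate spheres have $H=k-\theta B$
and $\cH=k$.
\item The function $h$ decreases strictly to $h_\infty$, and
\begin{equation}\label{legendre}
 h(\rho)=\max_{0\le\xi<1}\Big(B(\xi)+\frac{p\tau}{\rho}\Big).
\end{equation}
\item The function $F$ is positive, smooth in $\xi^2\in[0,1)$ and Lipschitz on
$[0,1]$. Moreover $F(1)=h_\infty$, and $F(\xi)>h_\infty\xi$ for $\xi<1$.
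\item Under \eqref{normal} we have $h_\infty=N-1$, $F\in C^1[0,1]$ and
$h_\infty-F'(1)>N$. As $r\to\infty$, the function $-a^3h'(a)$ has a positive
limit, and
\[ \tfrac{d}{dr}\log a=1+O(a^{-2}),\quad \tfrac{d^2}{dr^2}\log a=O(a^{-2}),\quad
 \tfrac{d}{dr}\psi_0=q+O(a^{-2}). \]
\end{enumerate}
\end{proposition}

\begin{proof}
The function $G$ is even in $\xi$, while $a$ and $B$ are odd. At $r=0$ we have
$da/dr=p(1-2\alpha)=1$, so the model is smooth. It is complete because
$G\le C\tau^2$. Now differentiate $a=p\alpha s/(\tau BX)$, using
$ds/dr=2(1-s)(1-2X)B$, \eqref{ode X} and \eqref{HJ}. This gives
\[ H=p\frac{d}{dr}\log a=B\Big(1-\theta+\frac{(1-s)X}{\alpha s}\Big)
 =(1-\theta)B+w>0 .\]
Hence $\cH=k$. Also $\tau a$ has a positive limit, so $a\to\infty$ and
$k\to h_\infty$.

The $\xi$-derivative of $B+p\tau/\rho$ is $p\xi\tau^{-1}(a^{-1}-\rho^{-1})$. This
proves \eqref{legendre}, and also $h'(a)=-p\tau/a^2$. Therefore $dk/dr=-wH/p$, and
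\begin{align*}
 \cS&=\frac{p(p-1)}{2a^2}-\frac{dk}{dr}-(1-\alpha)H^2-\theta BH
 -\frac{\theta^2B^2}{\gamma}\\
 &=\alpha\frac{\xi^2}{\tau^2}w^2-Bw-\Gamma B^2=-\Lambda .
\end{align*}
Part (c) follows from Lemma \ref{lem X} and the two formulas for $F$. If
$\gamma<2$, the same lemma gives $F\in C^1[0,1]$ and
\[ h_\infty-F'(1)=2h_\infty\Big(1-\frac{p-2}{p-1}\beta\Big)>2\Gamma h_\infty=N .\]
The rest of (d) follows from the formulas for $H$ and $h'$, because $B-h_\infty$
and $dB/dr=B'G$ are $O(\tau^2)$.
\end{proof}

\begin{remark}
The same formulas show that for integer $q$ the metric $\bar g-b^2dt^2$ is
Einstein, and that $\operatorname{Ric}_{g_0}=\nabla^2\psi_0$ for $\gamma=2$. This
identifies the models with the spaces named in the introduction. It is not used
in the proofs.
\end{remark}

\section{The spectral Jang equation and integral inequality}\label{sec jang}

For a function $f$ on $(M,g,u)$ we put
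\[ \tau=(1+|\nabla f|^2)^{-1/2},\quad T=\tau\nabla f,\quad \xi=|T|,\quad
 t=-\log\tau,\quad \hat g=g+df^2 .\]
Then $\tau^2=1-\xi^2$, and $B,w,k,G,F$ are evaluated at this $\xi$. Hats refer
to $\hat g$.

\begin{definition}
The spectral Jang equation is
\begin{equation}\label{jang}
 \cJ f:=\dv T+\langle\nabla\psi,T\rangle-F(\xi)=0 .
\end{equation}
\end{definition}

In the limit $\gamma\to0$ of \eqref{normal} one has $B=p\xi$ and $F=p+\tau^2$,
and \eqref{jang} is Jang's equation for the initial data set $(M,g,g)$.

At a critical point of a solution, $\Delta f=F(0)>0$. So a solution has no
interior local maximum, and its regular points are dense. At a regular point let
$\nu=\nabla f/|\nabla f|$. Let $A,H,\cH$ refer to the level set $\Sigma$ of $f$,
let $D$ be the gradient along $\Sigma$, and let a dot denote $\partial_\nu$.

\begin{proposition}\label{identity}
Let $f$ solve \eqref{jang}, and define the smooth vector field
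\[ Z=\nabla\psi+(\dv T)T-\nabla_TT-\xi^{-1}B\,T .\]
Then
\begin{equation}\label{eq identity}
 \tfrac12\hat R-\widehat{\dv}Z-\alpha|Z|_{\hat g}^2=\cS+\Lambda+\cQ,
\end{equation}
where $\cQ\ge0$ is smooth and is given at regular points by
\begin{align*}
 \cQ={}&\tfrac12\xi^2|\mathring A|^2+\sigma|D\psi-\theta Dt|^2
 +(\xi^{-2}-\beta)|Dt|^2\\
 &+\sigma(\dot\psi-\theta B)^2+(1-\alpha)\frac{\xi^2}{\tau^2}(\cH-k)^2 .
\end{align*}
\end{proposition}

\begin{proof}
Define $\cQ$ by \eqref{eq identity}. It suffices to compute it at regular points.
The level sets have lapse $\ell=|\nabla f|^{-1}$ for $g$ and $\ell e^t$ for
$\hat g$. We have
\[ \nabla_\nu\nu=-D\log\ell=\xi^{-2}Dt,\qquad \dot\xi=\tau^2\xi^{-1}\dot t,\qquad
 \nabla_TT=\tau^2\dot t\,\nu+Dt .\]
Apply the formula $R=R_\Sigma-2\ell^{-1}\Delta_\Sigma\ell-|A|^2-H^2-2\dot H$ to
both metrics. Since $\hat\nu=\tau\nu$ and $\hat A=\tau A$, we get
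\[ \tfrac12(\hat R-R)=\tfrac12\xi^2(|A|^2+H^2)+\xi^2\dot H+\tau^2H\dot t
 -\Delta_\Sigma t+(2\xi^{-2}-1)|Dt|^2 .\]
Next,
\begin{equation}\label{eq Z}
 Z=\nabla\psi+(\xi^2H-B)\nu-Dt=z\nu+D\psi-Dt,\qquad z=\cH-B-\tau^2H .
\end{equation}
Since $\widehat{\dv}Z=\dv Z+Z(t)$ and $\dot B=w\dot t$,
\begin{align*}
 \widehat{\dv}Z={}&\Delta\psi+\xi^2(\dot H+H^2)-BH+(2\tau^2H-w+z)\dot t\\
 &-\Delta_\Sigma t+(\xi^{-2}-1)|Dt|^2+\langle D\psi,Dt\rangle .
\end{align*}
So the left side of \eqref{eq identity} is
$\cS+\frac12\xi^2|\mathring A|^2+I_1+I_2$, where
\begin{align*}
 I_1&=\gamma^{-1}|D\psi|^2-\langle D\psi,Dt\rangle+\xi^{-2}|Dt|^2
 -\alpha|D\psi-Dt|^2,\\
 I_2&=\gamma^{-1}\dot\psi^2+BH+(k-\cH)\dot t-\alpha(\xi^2H^2+\tau^{-2}z^2).
\end{align*}
As $2\sigma\theta=1-2\alpha$, we have
$I_1=\sigma|D\psi-\theta Dt|^2+(\xi^{-2}-\beta)|Dt|^2$. From $H=\cH-\dot\psi$ we get
\[ \xi^2H^2+\tau^{-2}z^2=(\dot\psi-B)^2+\xi^2\tau^{-2}(\cH-B)^2 .\]
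Put $x=\cH-k$. Completing the square in $\dot\psi$ and then using \eqref{HJ2},
\begin{align*}
 I_2-\sigma(\dot\psi-\theta B)^2
 &=B\cH-\beta B^2-x\dot t-\alpha\xi^2\tau^{-2}(w+x)^2\\
 &=\Lambda+x\big((1-2X)B-\dot t\big)-\alpha\xi^2\tau^{-2}x^2 .
\end{align*}
Finally, \eqref{jang} reads $\xi\cH+\dot\xi=\xi k+G$, that is,
$(1-2X)B-\dot t=\xi^2\tau^{-2}x$.
\end{proof}

We turn to existence. A solution may tend to $-\infty$ inside $M$. The following
one-sided gradient estimate, proved by Korevaar's method \cite{Kor}, lets us
avoid any regularity theory for the set where this happens.

\begin{lemma}\label{gradient}
Let $\eps\ge0$, and let $f\le0$ solve $\cJ f=\eps f$ on an open set
$\Omega\subset M$. Assume that $\eps f\ge-F(0)$ and that $f\to-\infty$ at
$\overline\Omega\setminus\Omega$. Let $\chi:M\to[0,1]$ be smooth with compact
support. Then $|\nabla f|\le C_K$ on $\{\chi=1,\ f\ge-K\}$ for each $K\ge1$. The
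constant depends only on $K$, on $\chi$, on $C^2$ bounds for $(g,\psi)$ on
$\operatorname{supp}\chi$, and on a bound for $|\nabla f|$ on
$\partial M\cap\operatorname{supp}\chi$.
\end{lemma}

\begin{proof}
The graph of $f$ in $M\times\mathbb R$ has bounded mean curvature
$\dv T=F-\langle\nabla\psi,T\rangle+\eps f$. Let $\mathrm{II}$ be its second
fundamental form. The Jacobi equation for $\tau$ is
\[ \hat\Delta t=|\hat\nabla t|^2+|\mathrm{II}|^2+\operatorname{Ric}(T,T)+T(\dv T).\]
Both $|T(\xi)|=\tau^2|\dot t|$ and $|\nabla_TT|$ are at most $|\hat\nabla t|$, and
$F$ is Lipschitz. Hence
\begin{equation}\label{jacobi}
 \hat\Delta t\ge\tfrac12|\hat\nabla t|^2-C+\eps\xi|\nabla f| .
\end{equation}
Let $y=\chi+f/(2K)$. Then $y\le1$ and $|\hat\Delta y|\le C$. Moreover
$|\hat\nabla y|\ge\xi/(2K)-C\tau\ge1/(4K)$ wherever $t\ge t_K$, for a suitable
$t_K$. Put $\eta=e^{Ly}-1$ and consider a positive maximum of $\eta e^{t/2}$. If it
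is interior, then \eqref{jacobi} gives $\hat\Delta\eta\le C\eta$ there, so
$L^2|\hat\nabla y|^2\le C(L+1)$. For $L=L(K)$ large this forces $t\le t_K$. On
$\partial M$ the function $t$ is bounded by assumption. Thus $\eta e^{t/2}$ is
bounded, and the lemma follows because $y\ge\frac12$ on the set in question.
\end{proof}

We use the lemma in the following way. Suppose that it applies uniformly to a
sequence $f_j$. Then the functions $e^{f_j}$, extended by zero, are locally
equicontinuous. A subsequence converges to a continuous function $e^f$. By
elliptic estimates $f_j\to f$ smoothly on the open set $\{f>-\infty\}$, and
$f\to-\infty$ at its frontier.

\begin{proposition}\label{existence}
Let $M$ be compact with $\cH>h_\infty$ on $\partial M\neq\emptyset$. There are an
open set $\Omega\supset\partial M$ and a proper solution
$f:\Omega\to(-\infty,0]$ of \eqref{jang} with $f=0$ and $\nabla f\ne0$ on
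$\partial M$. It is a pointwise limit of functions $f_\eps\in C^\infty(M)$ with
$\cJ f_\eps\le0$ and $f_\eps|_{\partial M}=0$. The metric $\hat g$ is complete, and
\begin{equation}\label{graph bounds}
 \hat R\le C,\quad |\hat\nabla f|\le1,\quad |\hat\Delta f|\le C,\quad
 \operatorname{vol}_{\hat g}\{f\ge-K\}\le C(1+K).
\end{equation}
\end{proposition}

\begin{proof}
As in \cite{SY}, we solve $\cJ f=\eps f$ with $f|_{\partial M}=0$ by the
continuity method, replacing $F$ by $\kappa F$ with $\kappa\in[0,1]$. For
$\kappa=0$ the solution is $0$, and the linearization is always invertible. The
maximum principle gives $-F(0)\le\eps f\le0$.

Let $d$ be the distance to $\partial M$. Choose $d_0$ so that the level sets of $d$
in $\{d\le d_0\}$ are smooth and have $\cH>h_\infty$. For
$\underline f=L\log(1-d/d_0)$ we have $\xi\to1$ and $\dot\xi\to0$ uniformly as
$L\to\infty$. So $\cJ\underline f=\xi\cH+\dot\xi-F>0$ for large $L$, and the same
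holds with $\kappa F$. Therefore $f\ge\underline f$ on $\{d<d_0\}$. This bounds
$|\nabla f|$ on $\partial M$ independently of $\eps$ and $\kappa$. At an interior
maximum of $t$, \eqref{jacobi} gives $\eps\xi|\nabla f|\le C$. Standard
quasilinear theory \cite{GT} now yields smooth solutions $f_\eps$.

Lemma \ref{gradient} with $\chi=1$ gives a limit $f$ along a sequence $\eps\to0$.
It is proper, so $\hat g$ is complete. The Hopf lemma gives $\nabla f\neq0$ on
$\partial M$. Since $\dv T$ is bounded, the Gauss equation and
$\hat\Delta f=\tau\dv T$ give the first and third bounds in \eqref{graph bounds},
and $|\hat\nabla f|=\xi$. Integration by parts gives
$\int\langle T,\nabla(f+K)_+\rangle\,dV_g\le CK$. The volume bound follows because
$\tau^{-1}\le1+\langle T,\nabla f\rangle$.
\end{proof}

From now on, integrals and norms on $\Omega$ refer to $\hat g$. Test functions
$\phi\in C^\infty_c(\Omega)$ need not vanish on $\partial M$. For a function
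$\lambda$ on $\partial M$ put
\begin{align*}
 \cB_\lambda(\phi)&=\int_\Omega\big(\alpha^{-1}|\hat\nabla\phi|^2
 +\tfrac12\hat R\phi^2\big)+\int_{\partial M}(\hat H-\lambda)\phi^2,\\
 \cD(\phi)&=\int_\Omega\big(\alpha^{-1}|\hat\nabla\phi-\alpha\phi Z|^2
 +\cQ\phi^2\big)\ge0 .
\end{align*}
As $\alpha^{-1}=2(n-1)/(n-2)$, the form $\cB_0$ is that of the conformal Laplacian.

\begin{proposition}\label{integral}
If $M$ is compact and $\cH\ge h(\rho)$ on $\partial M$, then the solution of
Proposition \ref{existence} satisfies
\begin{equation}\label{eq integral}
 \cB_{p/\rho}(\phi)\ge\cD(\phi)+\int_\Omega(\cS+\Lambda)\phi^2
 \qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq identity} by $\phi^2$ and integrate by parts. The boundary is a
regular level set with outward normal $\nu$. By \eqref{eq Z} and \eqref{legendre},
\[ \hat H+\hat g(Z,\hat\nu)=\tau H+\frac z\tau=\frac{\cH-B}{\tau}\ge\frac p\rho .
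 \qedhere\]
\end{proof}

The next lemma will settle the cases of equality.

\begin{lemma}\label{equality}
Let $M$ be complete, and let $f$ solve \eqref{jang} on a connected open set
$\Omega\supset\partial M$, with $f\to-\infty$ at
$\overline\Omega\setminus\Omega$. If $\partial M\ne\emptyset$, assume that $M$ is
compact, $f\le0$ and $f|_{\partial M}=0$. Let $f_j$ be solutions for weights $u_j$,
with $(f_j,u_j)\to(f,u)$ smoothly on compact subsets of $\Omega$. Suppose that
there are test functions with $\cD_j(\phi_j)\to0$ and $\int_U\phi_j^2=1$, where $U$
is $\partial M$ or a compact domain in $\Omega$. Then $(M,g)$ is the model, or a
ball about its origin, and $u$ is a constant multiple of $u_0$.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\Omega$ be a compact connected smooth domain containing $U$. The
norms $\|\phi_j\|_{L^2(\Omega')}$ are bounded away from zero; if $U=\partial M$ this
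follows from the trace inequality. After division by these norms, $\phi_j$ is
bounded in $H^1(\Omega')$. A subsequence converges to some $\phi\not\equiv0$ with
$\hat\nabla\phi=\alpha\phi Z$ and $\cQ\phi^2=0$. By the first equation $\phi$ is
smooth and nowhere zero. Hence $\cQ=0$ on $\Omega$.

At regular points we conclude that $D\xi=0$, $\nabla\psi=\theta B\nu$,
$\mathring A=0$ and $\cH=k$. Then \eqref{jang} gives $\dot\xi=G$. So the function
$r=r(\xi)$ satisfies
\begin{equation}\label{hess r}
 \nabla r=\nu,\qquad \nabla^2r=\frac{d\log a}{dr}\,(g-dr^2),\qquad
 \nabla\psi=\nabla(\psi_0(r)).
\end{equation}
The integral curves of $-\nu$ are geodesics along which $f$ drops by a bounded
amount. They therefore stay in $\Omega$ and reach a critical point at time $r$.
Letting $\xi\to0$ in \eqref{hess r} shows that $\nabla^2f=\nabla T=G(0)g$ at every
critical point. So all critical points are non-degenerate minima. Their basins
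are open and disjoint and cover $\Omega$. Hence there is only one critical point,
and \eqref{hess r} gives $g=dr^2+a^2g_{\Sp^p}$ in polar coordinates about it.

Along the radial geodesics $f$ is one and the same increasing function of $r$. So
they remain in $\Omega$ forever, or all meet $\partial M$ at the same value of $r$.
Thus $(\Omega,g)$ is the model or a closed ball in it. In particular $\Omega$ is
closed, and $\Omega=M$.
\end{proof}

\section{Spectral rigidity of fill-ins}\label{sec fill}

We use three known results.

\begin{enumerate}[(I)]
\item \emph{The positive mass theorem with arbitrary ends} (\cite{LUY} for
$n\le7$, and \cite[Corollary 1.6]{BW}). Suppose that a complete $n$-manifold
without boundary has $R>0$, and has an end on which
$g_{ij}=(1+c|x|^{2-n})\delta_{ij}+O(|x|^{1-n})$, with the corresponding decay of
all derivatives. Then $c\ge0$.
\item \emph{Smoothing of corners} \cite[Theorem 5]{BMN}. Suppose that two metrics
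with $R>0$ are glued along isometric compact boundaries, and that the sum of the
outward mean curvatures is positive. Then the result can be modified near the
boundary to a smooth metric with $R>0$.
\item \emph{B\"ar's estimate} \cite{Bar}. Suppose that a closed connected spin
$p$-manifold has a smooth 1-Lipschitz map of non-zero degree to the round
$p$-sphere of radius $\rho$. Then it has a Dirac eigenvalue $\mu$ with
$|\mu|\le p/(2\rho)$.
\end{enumerate}

\begin{proposition}\label{flat}
Let $(\Omega,\hat g)$ be as in Proposition \ref{existence}, and let $\lambda>0$ be
smooth on $\partial M$. Suppose that for some $\delta>0$,
\begin{equation}\label{coercive}
 \cB_\lambda(\phi)\ge\delta\int_\Omega\phi^2+\delta\int_{\partial M}\phi^2
 \qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
\begin{enumerate}[(a)]
\item There are $\eps_0,C_0>0$, depending only on $n$, with the following
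property. If $\partial M=(\Sp^p,\rho^2g_1)$ with $\rho$ constant and
$\|g_1-g_{\Sp^p}\|_{C^2}\le\eps<\eps_0$, then $\min\lambda\le(1+C_0\eps)p/\rho$.
\item If $M$ is spin, then no component of $\partial M$ has a smooth map $\pi$ of
non-zero degree to $\Sp^p$ with $p|d\pi|<\lambda$ everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: an exterior region.} For (a) we may assume that $\rho=1$ and
$\eps>0$. On $\mathcal E=[1,\infty)\times\Sp^p$ consider the metric
\[ v^{\frac4{n-2}}\big(dr^2+r^2(g_{\Sp^p}+\chi(r)(g_1-g_{\Sp^p}))\big),\qquad
 v=1+L\eps(2-r^{2-n}-r^{1-n}),\]
where $\chi=1$ near $1$ and $\chi=0$ on $[2,\infty)$. The Euclidean Laplacian of
$v$ is $-L\eps p\,r^{-n-1}$. The metric in parentheses has scalar curvature
$O(\eps)$ and is flat for $r\ge2$. So $R_{\mathcal E}>0$ if $L=L(n)$ is large and
$\eps_0$ is small. The mean curvature $H_{\mathcal E}$ of $\{r=1\}$ in the direction
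$\partial_r$ is at most $(1+C_0\eps)p$. If (a) fails, then
$\lambda>H_{\mathcal E}$, and we attach $\mathcal E$ to $\Omega$ along $\partial M$.
For (b) we take $\mathcal E=\emptyset$.

\emph{Step 2: a complete conformal metric.} Extend $f$ by $0$ to $\mathcal E$, and
let $\cB(\phi)=\cB_\lambda(\phi)+\alpha^{-1}\int_{\mathcal E}|\nabla\phi|^2$. Let
$-K$ be a regular value of $f$. Consider the $H^1_{\rm loc}$ functions on
$\Omega\cup\mathcal E$ which vanish on $\{f\le-K\}$ and have finite Dirichlet
energy. By \eqref{coercive}, the functional $\cB(\phi)-2\int_\Omega\phi$ has a
minimizer $\phi_K\ge0$ among them. Testing its equation with $e^{2\mu f}\phi_K$ gives
\[ \cB(e^{\mu f}\phi_K)\le\int_\Omega e^{2\mu f}
 \big(\phi_K+\alpha^{-1}\mu^2\phi_K^2\big).\]
Choose $\mu>0$ with $\mu^2=\alpha\delta/2$. By \eqref{graph bounds},
$\int_\Omega e^{2\mu f}<\infty$, so $\cB(e^{\mu f}\phi_K)$ is bounded independently
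of $K$. By elliptic estimates a subsequence converges to a function $\phi$, which
is smooth up to $\partial M$ on each side and positive by the Harnack inequality.
It satisfies
\begin{gather*}
 -\alpha^{-1}\hat\Delta\phi+\tfrac12\hat R\phi=1\ \text{ in }\Omega,\qquad
 \Delta\phi=0\ \text{ in }\mathcal E,\\
 \hat H\phi+\alpha^{-1}\partial_{\hat\nu}\phi|_\Omega
 =\lambda\phi+\alpha^{-1}\partial_{r}\phi|_{\mathcal E}\ \text{ on }\partial M ,
\end{gather*}
where the last term is absent in case (b). On $\mathcal E$ the function $\phi$ has
finite energy. Its flux there is zero, because test functions equal to $1$ on
$\mathcal E$ are allowed.

For small $\kappa>0$ the proper function $\phi-\kappa f$ attains its minimum on
$\Omega$. At an interior minimum, the equation and \eqref{graph bounds} give
$1\le C\kappa+C\phi$. Letting $\kappa\to0$, we find that $\inf_\Omega\phi>0$. Let
$\tilde g$ be the metric of $\Omega\cup\mathcal E$ multiplied by $\phi^{4/(n-2)}$.
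It is complete on $\Omega$, and it has positive scalar curvature on both pieces.

\emph{Step 3: proof of (a).} For $r\ge2$ the metric of $\mathcal E$ is rotationally
symmetric. As the flux vanishes, the spherical mean of $\phi$ is a constant $c>0$.
Separation of variables gives $\phi=c+O(r^{1-n})$, with the corresponding decay of
derivatives. Hence
\[ \phi v=c\,(1+2L\eps-L\eps r^{2-n})+O(r^{1-n}), \]
so $\tilde g$ has an asymptotically flat end of negative mass. Since
$\lambda>H_{\mathcal E}$, the corner along $\partial M$ can be smoothed by (II).
This contradicts (I).

\emph{Step 4: proof of (b).} Now $\tilde H=\lambda\phi^{-2/(n-2)}$, so
$\tilde H^2\tilde g=\lambda^2g$ on $\partial M$. We adapt the argument of Hijazi
and Montiel \cite{HiM} to the complete manifold $(\Omega,\tilde g)$. Take the
spinor bundle, or two copies of it if $n$ is odd. Let $\mathsf D$ and
$\mathsf D_\partial$ be the interior and boundary Dirac operators, and let $P_\pm$
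be the chiral boundary projections. The operator $\mathsf D_\partial$
interchanges their images, and each condition $P_\pm\Psi=0$ is elliptic and
self-adjoint. For $\Psi$ with compact support, the Lichnerowicz formula and the
Cauchy--Schwarz inequality give
\begin{align}
 \frac14\int_\Omega\tilde R|\Psi|^2
 &\le\int_\Omega|\mathsf D\Psi|^2+\int_{\partial M}\Big(2\operatorname{Re}
 \langle\mathsf D_\partial P_\pm\Psi,P_\mp\Psi\rangle-\frac{\tilde H}2|\Psi|^2\Big)
 \notag\\
 &\le\int_\Omega|\mathsf D\Psi|^2+\int_{\partial M}\Big(\frac2{\tilde H}
 |\mathsf D_\partial P_\pm\Psi|^2-\frac{\tilde H}2|P_\pm\Psi|^2\Big),\label{reilly}
\end{align}
where everything refers to $\tilde g$.

Fix a sign. The spinors $\mathsf D\Psi$ with $P_\pm\Psi=0$ are dense in $L^2$.
Indeed, an $L^2$ spinor orthogonal to them is smooth and harmonic and satisfies
the boundary condition. Applying \eqref{reilly} to its cutoffs and using
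completeness shows that it vanishes. So for prescribed $P_\pm\Psi$ the term
$\int|\mathsf D\Psi|^2$ can be made arbitrarily small. Adding the results for the
two signs, we get
\[ \int_{\partial M}\tilde H^{-1}|\mathsf D_\partial\Phi|^2\ge
 \frac14\int_{\partial M}\tilde H|\Phi|^2 \]
for every boundary spinor $\Phi$. By conformal covariance, a Dirac eigenvalue $\mu$
of $(\partial M,\lambda^2g)$ yields $\Phi\not\equiv0$ with
$\mathsf D_\partial\Phi=\mu\tilde H\Phi$. Thus $|\mu|\ge\frac12$. A map $\pi$ as in
(b) would give an eigenvalue with $|\mu|<\frac12$, by (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
The function $u$ is a supersolution of $-\gamma\Delta+\frac12R+\Lambda$ and is
positive up to the boundary. So we can solve
$(-\gamma\Delta+\frac12R+\Lambda)v=1$ with $v|_{\partial M}=0$. For large $j$ the
weight $u_j=u+v/j$ has $\cS_j>-\Lambda$ and $\cH_j\ge h(\rho_j)$, where
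$\rho_j\to\rho$ uniformly. Let $f_j$ be the corresponding solution from
Proposition \ref{existence}. By \eqref{eq integral}, condition \eqref{coercive}
holds for every $\lambda<p/\rho_j$. Hence (b) follows from Proposition
\ref{flat}(b).

For (a), suppose that $\cD_j(\phi)\ge c\int_{\partial M}\phi^2$ for all $\phi$, for a
fixed $c>0$ and infinitely many $j$. Then \eqref{coercive} holds with
$\lambda=p/\rho+c/2$ for some $j$, contrary to Proposition \ref{flat}(a). So there
are $\phi_j$ with $\int_{\partial M}\phi_j^2=1$ and $\cD_j(\phi_j)\to0$. The
boundary barrier and Lemma \ref{gradient} are uniform in $j$. Thus a subsequence
of $f_j$ converges to a proper solution $f\le0$ on an open set
$\Omega\supset\partial M$. This set is connected, because $f$ has no interior
maximum and $\partial M$ is connected. Lemma \ref{equality} completes the proof.
\end{proof}

\section{Spectral positive mass theorem}\label{sec pmt}

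Let $(M,g,u)$ be as in Theorem \ref{pmt}. Let $S_r$ be a coordinate sphere and
$M_r$ the compact region it bounds. Put $\mathfrak m=\frac12\tr m+\gamma\zeta$, and
let $\bar{\mathfrak m}$ be its mean over $\Sp^p$. By Definition \ref{def ah}, the
sphere $S_r$ has metric $a^2g_r$, and
\begin{equation}\label{spheres}
 \|g_r-g_{\Sp^p}\|_{C^2}=o(a^{2-N}),\qquad
 \cH=h(a)-N\mathfrak m\,a^{-N}+o(a^{-N}).
\end{equation}
We will change $u$ so as to replace $\mathfrak m$ by a constant. Let
$\cL=\Delta+2\langle\nabla\log u,\nabla\,\cdot\,\rangle$. Replacing $u$ by $u(1+v)$
changes $\cS$ by $-\gamma\cL v/(1+v)$ and $\cH$ by $\gamma v_\nu/(1+v)$.

\begin{lemma}\label{weights}
There is a bounded function $W$ on $M$ with $\cL W<0$ and
\[ \gamma W_\nu=N(\mathfrak m-\bar{\mathfrak m})a^{-2}+o(a^{-2})
 \quad\text{on }S_r .\]
Moreover $\cL(a^{-N}+a^{-N-1})>0$ for large $r$.
\end{lemma}

\begin{proof}
Note that $N>3$ and $p+2q/\gamma=N$. For a function $\varphi$ on $\Sp^p$ and
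$j>0$, Proposition \ref{prop model}(d) gives
\[ \cL\varphi=a^{-2}\Delta_{\Sp^p}\varphi+O(a^{-N}),\qquad
 \cL(a^{-j}\varphi)=j(j-N)a^{-j}\varphi+O(a^{-j-2}).\]
This proves the last claim. It also shows that $\cL a^{-5/2}\le-ca^{-5/2}$ for
$r\ge r'$, say. Compose $a^{-5/2}$ with a concave non-decreasing function which is
the identity near $0$ and becomes constant exactly at $a(r')^{-5/2}$. The result
extends by a constant to $M$ and is a supersolution, strictly so for $r>r'$. Add
a small multiple of a compactly supported function which solves $\cL v=-1$ on
$M_{r'+1}$. We obtain $\Theta$ with $\cL\Theta<0$ on $M$ and $\Theta=a^{-5/2}$ near
infinity.

Now solve
$\gamma\Delta_{\Sp^p}\omega=-N(N-2)(\mathfrak m-\bar{\mathfrak m})$. Let $W_0$ be a
smooth function equal to $\omega+\frac1{2(N-2)}a^{-2}\Delta_{\Sp^p}\omega$ near
infinity. Then $\cL W_0=O(a^{-3})$, and $W=W_0+L\Theta$ has the required
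properties for large $L$.
\end{proof}

The next lemma is needed only for rigidity. It keeps the solutions on an
exhaustion from becoming vertical in the end.

\begin{lemma}\label{barriers}
Let $r_j\to\infty$. Let $u_j$ be weights on $M_{r_j}$ for which the spheres $S_r$,
$r\le r_j$, satisfy $|\cH_j-h(a)|\le C_1a^{-N}$. Let $f_j$ be the solutions from
Proposition \ref{existence}. There are $r_1$ and $C$, depending only on $C_1$ and
$(M,g)$, a continuous function $v_+$ on $M$ and constants $c_j$, such that
\[ f_j+c_j\le v_+\ \text{ on }M_{r_j},\qquad
 f_j+c_j\ge v_+-C\ \text{ on }M_{r_j}\setminus M_{r_1}.\]
\end{lemma}

\begin{proof}
For a radial function $v$, put $\bar\xi=v_r/\sqrt{1+v_r^2}$. Since $|\nabla r|-1$
and its gradient are $O(a^{-N})$, we have, uniformly in $j$,
\[ \cJ v=\bar\xi_r+h(a)\bar\xi-F(\bar\xi)+O(a^{-N})(1+|\bar\xi_r|).\]
Fix $N'\in(3,N)$, and solve
\[ \frac{d\xi_\pm}{dr}=F(\xi_\pm)-h(a)\xi_\pm\mp a^{-N'},\qquad
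 \xi_+(r_1)=0,\quad\xi_-(r_1)=1 .\]
The function $\xi_0$ solves this equation without the last term. Recall that
$F(0)>0$ and that $h(a)-h_\infty$ is comparable to $a^{-2}$. So for large $r_1$ we
have $0<\xi_+<\xi_0<\xi_-<1$ on $(r_1,\infty)$, and $d\xi_-/dr<0$ at $r_1$. By
Proposition \ref{prop model}(c), $\xi_\pm\to1$. Hence
\[ \frac d{dr}(\xi_\pm-\xi_0)=-\big(h_\infty-F'(1)+o(1)\big)(\xi_\pm-\xi_0)
 \mp a^{-N'} .\]
Proposition \ref{prop model}(d) now gives $\xi_\pm-\xi_0=O(a^{-N'})$. Put
$v_\pm=\int_{r_1}^r\xi_\pm(1-\xi_\pm^2)^{-1/2}dr$. As $1-\xi_0$ is comparable to
$a^{-2}$, the two integrands differ by $O(a^{3-N'})$. So $v_+-v_-$ is bounded. For
large $r_1$ we also have $\cJ v_+<0<\cJ v_-$ on $\{r>r_1\}$.

Extend $v_+$ by $0$ to $M_{r_1}$, and let $c_j=v_+(r_j)$. The function $f_j-v_+$ has
no maximum in $\{r_1<r<r_j\}$. At a maximum in $M_{r_1}$ we would have
$\nabla f_j=0$ and $\nabla^2f_j\le0$, which is also impossible. This proves the
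upper bound. For the approximations $f_\eps$ of $f_j$, the minimum of
$f_\eps-v_-$ on $\{r_1\le r\le r_j\}$ is not interior. It is not on $S_{r_1}$
either, since $v_-$ has slope $+\infty$ there. So $f_\eps\ge v_--v_-(r_j)$, and the
lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pmt}]
Assume that $E\le0$. Let $U=\{r_*\le r\le r_*+1\}$ with $r_*$ large. Let
$\Upsilon=-\chi(r-r_*)(a^{-N}+a^{-N-1})$, where $\chi$ is smooth, vanishes on
$(-\infty,0]$ and equals $1$ on $[1,\infty)$. Then $\cL\Upsilon\le0$ outside $U$.
Put $s_j=0$ if $E<0$, and $s_j=1/j$ if $E=0$. For radii $r_j\to\infty$ to be
chosen, let $a_j=a(r_j)$ and
\[ u_j=u\,(1+s_j\Upsilon+a_j^{2-N}W)\qquad\text{on }M_{r_j}.\]
By Lemma \ref{weights} there are $\delta_j>0$ with
\begin{equation}\label{Sj}
 \cS_j+\Lambda\ge\delta_j-Cs_j\mathbf 1_U .
\end{equation}
The hypothesis of Lemma \ref{barriers} holds with $C_1$ independent of $r_*$ and
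$j$, so we may assume that $r_*>r_1$. By \eqref{spheres}, on $S_{r_j}$ we have
\[ \cH_j=h(a_j)+\big(N(\gamma s_j-\bar{\mathfrak m})+o(1)\big)a_j^{-N}
 \qquad\text{as }r_j\to\infty, \]
and $\gamma s_j-\bar{\mathfrak m}>0$. Recall that $-h'(a)$ is comparable to
$a^{-3}$. So $\cH_j\ge h(\rho_j)$ with $\rho_j=a_j(1-\kappa_ja_j^{2-N})$, where
$\kappa_j>0$ does not depend on $r_j$ once $r_j$ is large. By \eqref{spheres} we
can choose $r_j$ so large that
\[ \frac p{\rho_j}>\big(1+C_0\|g_{r_j}-g_{\Sp^p}\|_{C^2}\big)\frac p{a_j}.\]

Let $f_j$ be the solution on $(M_{r_j},g,u_j)$. By Proposition \ref{flat}(a),
condition \eqref{coercive} fails for any constant $\lambda$ strictly between these
two numbers. In view of \eqref{eq integral} and \eqref{Sj}, there must be a test
function $\phi_j$ with
\begin{equation}\label{small}
 \cD_j(\phi_j)<Cs_j\int_U\phi_j^2 .
\end{equation}
If $E<0$, then $s_j=0$ and this is impossible. Hence $E\ge0$.

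Now let $E=0$. Then $u_j\to u$ smoothly on compact sets. By Lemmas \ref{barriers}
and \ref{gradient}, a subsequence of $f_j+c_j$ converges to a solution $f$ on an
open set $\Omega\supset\{r>r_1\}\supset U$, and $f\to-\infty$ at the frontier of
$\Omega$. Since $f$ has no local maximum, $\Omega$ has no relatively compact
component, and so it is connected. By \eqref{small} and Lemma \ref{equality},
$(M,g)$ is the model and $u$ is a multiple of $u_0$.
\end{proof}

\section{Positive energy for conformal infinity
\texorpdfstring{$\Sp^p\times\T^q$}{Sp x Tq}}\label{sec pet}

We remove the torus by free boundary minimal slicing, following Brendle and Hung
\cite{BH1}. For an integer $j\ge1$ put
$\cS^{(j)}=\frac12R-\Delta\psi-\frac{j+1}{2j}|\nabla\psi|^2$. For $j=0$ we require
$\psi=0$ and put $\cS^{(0)}=\frac12R$. When $\gamma=2q/(q+1)$ we have
$\cS^{(q)}=\cS$.

\begin{lemma}[cf. \cite{BH1}]\label{slicing}
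Let $(Y,g,\psi)$ be compact and oriented with $\dim Y\le7$. Assume that
$\cS^{(j)}\ge-\Lambda$, and that $\cH>0$ on $\partial Y$. Let
$\vartheta:Y\to\T^l$, $l\ge1$, and $\pi:\partial Y\to\Sp^p$ be such that
$(\pi,\vartheta):\partial Y\to\Sp^p\times\T^l$ has non-zero degree. Then there is a
compact connected two-sided hypersurface $\Sigma$ with
$\partial\Sigma\subset\partial Y$, and a function $\psi'$ on $\Sigma$, such that
\[ \cS^{(j+1)}_\Sigma\ge-\Lambda,\qquad \cH_{\partial\Sigma}=\cH_{\partial Y},\]
and $(\pi,\vartheta_1,\dots,\vartheta_{l-1})$ has non-zero degree on
$\partial\Sigma$.
\end{lemma}

\begin{proof}
Minimize $\int e^\psi$ in the relative homology class dual to $d\vartheta_l$. As
$\dim Y\le7$ and $\cH>0$, the minimizer is a smooth free boundary hypersurface
with multiplicities. One of its components $\Sigma$ has the stated degree
property. It satisfies $H=-\psi_\nu$. The first eigenfunction $e^\varphi$ of its
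stability operator satisfies
\[ -\Delta_\Sigma\varphi-|D\varphi|^2-\langle D\psi,D\varphi\rangle
 \ge\operatorname{Ric}(\nu,\nu)+|A|^2-\nabla^2\psi(\nu,\nu),\]
and the conormal derivative of $\varphi$ is $A_{\partial Y}(\nu,\nu)$. Put
$\psi'=\psi+\varphi$. The boundary condition gives
$\cH_{\partial\Sigma}=\cH_{\partial Y}$. For $j\ge1$ the Gauss equation gives
\begin{align*}
 \tfrac12R_\Sigma-\Delta_\Sigma\psi'
 &\ge\cS^{(j)}+\tfrac{j+1}{2j}|D\psi|^2+\langle D\psi,D\varphi\rangle
 +|D\varphi|^2\\
 &=\cS^{(j)}+\tfrac{j+2}{2(j+1)}|D\psi'|^2+\tfrac1{2j(j+1)}|D\psi-jD\varphi|^2 .
\end{align*}
For $j=0$ the first inequality holds without the terms in $\psi$, and it is the
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pet}]
Suppose that the mean $\bar m$ of $\tr m$ is negative. Solve
$\Delta\omega=\frac N2(\bar m-\tr m)$ on $\Sp^p\times\T^q$. For large $r_1$, let
$Y\subset M$ be the compact region bounded by the graph
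$r=r_1+a(r_1)^{2-N}\omega$. The level sets of $r$ have mean curvature $h(a)$ for
$\bar g$, and $b/a\to1$. So at each point of $\partial Y$, with $a$ evaluated at
that point,
\begin{align*}
 H&=h(a)-\big(\Delta\omega+\tfrac N2\tr m\big)a^{-N}+o(a^{-N})\\
 &=h(a)-\tfrac N2\bar m\,a^{-N}+o(a^{-N}).
\end{align*}
By Proposition \ref{prop model}(d), $H\ge h(\rho)$ with $\rho=a(1-ca^{2-N})$, for a
fixed $c>0$ and all large $r_1$. The projection $\pi:\partial Y\to\Sp^p$ has
$|d\pi|\le a^{-1}(1+O(a^{-N}))$. We fix $r_1$ so large that $\rho|d\pi|<1$ on
$\partial Y$.

By (b), a non-zero multiple of the projection $\partial Y\to\T^q$ extends to a map
$\vartheta:Y\to\T^q$. Apply Lemma \ref{slicing} $q$ times. We obtain a compact
oriented manifold $\Sigma^{p+1}$ with $\partial\Sigma\subset\partial Y$, and a
weight on it with $\cS\ge-\Lambda$ and $\cH\ge h(\rho)$. The map $\pi$ has non-zero
degree on some component of $\partial\Sigma$. If $p=2$, then $\Sigma$ is an
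orientable 3-manifold and so is spin. If $p\ge3$, it is spin because its normal
bundle in $M$ is trivial. This contradicts Theorem \ref{fill}(b).
\end{proof}

\begin{thebibliography}{CGNP18}

\bibitem[ACG08]{ACG} L. Andersson, M. Cai and G. J. Galloway, \emph{Rigidity and
positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri
Poincar\'e 9 (2008).

\bibitem[B\"ar24]{Bar} C. B\"ar, \emph{Dirac eigenvalues and the hyperspherical
radius}, arXiv:2407.21704.

\bibitem[BH24]{BH1} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the
Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem[BH25]{BH2} S. Brendle and P.-K. Hung, \emph{The rigidity statement in the
Horowitz--Myers conjecture}, arXiv:2504.16812.

\bibitem[BMN11]{BMN} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of
the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).

\bibitem[BO22]{BO} J. Baldauf and T. Ozuch, \emph{Spinors and mass on weighted
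manifolds}, Comm. Math. Phys. 394 (2022).

\bibitem[B\"oh99]{Bohm} C. B\"ohm, \emph{Non-compact cohomogeneity one Einstein
manifolds}, Bull. Soc. Math. France 127 (1999).

\bibitem[BW26]{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the
positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem[CCP26]{CCP} X. Chai, Y. Chen and J. Pyo, \emph{Spectral positive mass
theorem for asymptotically hyperbolic 3-manifolds with toroidal infinity},
arXiv:2606.19858.

\bibitem[CGNP18]{CGNP} P. T. Chru\'sciel, G. J. Galloway, L. Nguyen and T.-T. Paetz,
\emph{On the mass aspect function and positive energy theorems for asymptotically
hyperbolic manifolds}, Class. Quantum Grav. 35 (2018).

\bibitem[CH03]{ChH} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of
asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003).

\bibitem[CH06]{CoH} K. Copsey and G. T. Horowitz, \emph{Gravity dual of gauge theory
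on $S^2\times S^1\times\mathbb R$}, J. High Energy Phys. 06 (2006), 021.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Springer, 2001.

\bibitem[HKLZ26]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The
hyperboloidal and spacetime positive mass theorem in all dimensions},
arXiv:2604.24746.

\bibitem[HM98]{HoM} G. T. Horowitz and R. C. Myers, \emph{The AdS/CFT correspondence
and a new positive energy conjecture for general relativity}, Phys. Rev. D 59
(1998), 026005.

\bibitem[HM14]{HiM} O. Hijazi and S. Montiel, \emph{A holographic principle for the
existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J.
Math. 18 (2014).

\bibitem[Kor86]{Kor} N. Korevaar, \emph{An easy proof of the interior gradient bound
for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math.
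45, Part 2 (1986).

\bibitem[LUY24]{LUY} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass
theorem with arbitrary ends}, J. Differential Geom. 128 (2024).

\bibitem[LY06]{LY} C.-C. M. Liu and S.-T. Yau, \emph{Positivity of quasi-local mass
II}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Mia02]{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting
corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem[MRS06]{MRS} R. B. Mann, E. Radu and C. Stelea, \emph{Black string solutions
with negative cosmological constant}, J. High Energy Phys. 09 (2006), 073.

\bibitem[Sak21]{Sak} A. Sakovich, \emph{The Jang equation and the positive mass
theorem in the asymptotically hyperbolic setting}, Comm. Math. Phys. 386 (2021).

\bibitem[ST02]{ST1} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the
boundary behaviors of compact manifolds with nonnegative scalar curvature},
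J. Differential Geom. 62 (2002).

\bibitem[ST07]{ST2} Y. Shi and L.-F. Tam, \emph{Rigidity of compact manifolds and
positivity of quasi-local mass}, Class. Quantum Grav. 24 (2007).

\bibitem[SY81]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem
II}, Comm. Math. Phys. 79 (1981).

\bibitem[Wan01]{Wang} Xiaodong Wang, \emph{The mass of asymptotically hyperbolic
manifolds}, J. Differential Geom. 57 (2001).

\bibitem[Wan26]{XW} Xiangsheng Wang, \emph{The positive mass theorem under a spectral
scalar curvature bound on spin manifolds}, arXiv:2607.27007.

\end{thebibliography}

\end{document}
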